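\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newcommand{\mt}{^{\mathrm{\scriptscriptstyle T}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\title{Fourth moments suffice for a short proof that least squares inference
with random regressors tolerates correlated errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual $t$ statistic in linear regression ignores correlation among the
errors. Zhang, Ding, Zhou and Wang proved a Berry--Esseen bound showing that it
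is nevertheless close to normal when the regressors are random. We give a short
proof of their theorem from the classical Berry--Esseen inequality and
elementary moment calculations. It needs no exponential tail bound and no
random matrix theory. Given the errors, the $t$ statistic is a sum of
independent terms plus a quadratic remainder. We split the sample in two and
use each half to absorb the remainder of the other. The argument also weakens
sub-Gaussianity to bounded fourth moments, removes the logarithm from the rate,
and gives the local power theorem in a few more lines.

\vspace{0.25cm}
\noindent{\bf Keywords:} Berry--Esseen bound; Correlated errors; Random design;
Self-normalization.
\end{abstract}

\section{Least squares: random regressors, correlated errors, and moments}

\subsection{Earlier work and our approach}

Consider the linear model $y=X\beta+\eps$, where $X$ is an $n\times d$ matrix
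and $1\le d<n$. Ordinary least squares (OLS) reports
\[
\widehat\beta=(X\mt X)^{-1}X\mt y,\qquad
\widehat\sigma^2=\frac{\|y-X\widehat\beta\|^2}{n-d},\qquad
L_j=\widehat\sigma\{e_j\mt(X\mt X)^{-1}e_j\}^{1/2},
\]
and bases inference for $\beta_j$ on $T_j=(\widehat\beta_j-\beta_j)/L_j$. Here
$e_j$ is the $j$th coordinate vector.

Several authors have found that random regressors protect this procedure
against correlated errors. \citet{barrios} treated randomly assigned
treatments. \citet{chetverikov} allowed for controls and for general dependence
among errors that obey a law of large numbers. \citet[Theorem~2.1]{zdwz}
covered correlation so strong that $\widehat\sigma^2$ need not be consistent.
For sub-Gaussian regressors and errors with $\mathrm{cov}(\eps)=\sigma^2V$ and
$\mathrm{tr}(V)=n$, they proved
\begin{equation}\label{eq:old}
\sup_{t\in\mathbb R}|\pr(T_j\le t)-\Phi(t)|
\le C\,\lambda_{\min}^{-3/2}(V)\,\max(d,\log n)\,n^{-1/2},
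\end{equation}
where $\Phi$ is the standard normal distribution function and
$\lambda_{\min}(V)$ is the least eigenvalue of $V$.

Theirs is the only earlier proof of \eqref{eq:old} that we know. It
approximates $T_j$ by a statistic $S$ that is a sum of independent terms given
$\eps$, and applies the Berry--Esseen inequality to $S$. We keep this starting
point. The rest of their proof is built on three tail estimates: one for the
coordinates of $\eps/\|\eps\|$, one for the extreme singular values of the
whitened design, and one for a quadratic form in that design. The last two are
tuned so that $|T_j-S|$ exceeds a deterministic threshold with probability
$O(n^{-1/2})$.

We use none of these estimates and choose no threshold. Instead we bound
$|T_j-S|$ in terms of the squared norm of a sum of independent vectors. A
remainder of this form changes the distribution function by an amount
controlled by its \emph{mean}, and that mean is a sum of variances.
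Remark~\ref{rem:credit} describes the precedents for this device.

\subsection{A one-regressor example to motivate the proof}\label{sec:example}

Let $d=1$, and let the regressors $x_1,\ldots,x_n$ be independent uniform signs,
independent of $\eps$. With $v=\eps/\|\eps\|$, direct calculation gives
\[
T_1=S\left(\frac{n-1}{n-S^2}\right)^{1/2},\qquad S=\sum_{i=1}^n v_ix_i .
\]
Given $\eps$, the distribution function of $S$ is within $\sum_i|v_i|^3$ of
$\Phi$. Thus the relevant feature of the errors is that no few of them dominate
$\|\eps\|$. For general regressors, the extra task is to handle the randomness
of $X\mt X$. We do so under the following conditions.

\begin{assumption}\label{ass}
Let $K\ge3$ and $\kappa>0$ be constants.

(i) $X=Z\Sigma^{1/2}$ with $\Sigma$ positive definite. The entries of $Z$ are
independent, with mean $0$, variance $1$ and fourth moment at most $K$.

(ii) $\eps$ is independent of $Z$.

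(iii) $\eps=\sigma V^{1/2}w$ with $\sigma>0$, $V$ positive definite and
$\max_iV_{ii}\le\kappa$. The entries of $w$ are independent, with mean $0$,
variance $1$ and fourth moment at most $K$.
\end{assumption}

Assumption~1.1 of \citet{zdwz} is stronger. It has the same structure, but asks
that every entry $A$ of $Z$ and $w$ satisfy $E\exp(A^2/k^2)\le2$ for a constant
$k$, which gives $EA^4\le2k^4$. It also asks that $\mathrm{tr}(V)=n$ and
$0<V_{\mathrm{lo}}\le\mathrm{var}(\eps_i)\le V_{\mathrm{up}}$, so we may take
$\kappa=V_{\mathrm{up}}/V_{\mathrm{lo}}$. We do not need its remaining
conditions, namely $d=o(n^{1/2})$ and that, almost surely, $X\mt X$ is
invertible and $\widehat\sigma>0$. When $X\mt X$ is singular or
$\widehat\sigma=0$, we set $T_j$ and $\widehat\beta_j/L_j$ to $0$.

Throughout, $\|\cdot\|$ is the Euclidean norm, $\|\cdot\|_{\mathrm F}$ is the
Frobenius norm, and $Z_i\mt$ is the $i$th row of $Z$. We write
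$v=\eps/\|\eps\|$, with $v=(1,0,\ldots,0)\mt$ if $\eps=0$, and
$\|v\|_3^3=\sum_i|v_i|^3\le1$.

\section{Normal approximation of the $t$ statistic}

The main result holds for every $n$, $d$ and $j$.

\begin{theorem}[Berry--Esseen bound under fourth moments]\label{thm:main}
Under Assumption~\ref{ass}(i)--(ii),
\begin{equation}\label{eq:general}
\sup_{t\in\mathbb R}|\pr(T_j\le t)-\Phi(t)|
\le105K\left(dn^{-1/2}+E\|v\|_3^3\right).
\end{equation}
If Assumption~\ref{ass}(iii) also holds, then
\begin{equation}\label{eq:main}
\sup_{t\in\mathbb R}|\pr(T_j\le t)-\Phi(t)|
\le C\{d+\lambda_{\min}^{-1}(V)\}\,n^{-1/2},
\end{equation}
where $C$ depends only on $K$ and $\kappa$.
\end{theorem}

When $\mathrm{tr}(V)=n$ we have $\lambda_{\min}(V)\le1$, and so
\[
d+\lambda_{\min}^{-1}(V)\le2\lambda_{\min}^{-3/2}(V)\max(d,\log n).
\]
Hence Theorem~\ref{thm:main} contains \eqref{eq:old} in full.

We explain the idea here and give the complete proof in
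Sections~\ref{sec:lemmas} and~\ref{sec:proof}. Fix $\eps$. A short calculation
shows that, outside an event of small probability,
\[
|T_j-S|\le dn^{-1/2}+8n^{1/2}\|Y\|^2,
\]
where $S$ and $Y$ are sums over the independent rows of $Z$ and
$E\|Y\|^2=O(d/n)$. The remainder matters only when $S$ lies within this distance
of $t$. If $Y$ were independent of $S$, we could condition on $Y$ and use the
near normality of $S$. It is not, so we split the rows into two groups $A$ and
$B$ and note that $\|Y\|\le2\max(\|Y_A\|,\|Y_B\|)$, where the subscripts denote
partial sums. Given the rows in $A$, the vector $Y_A$ is fixed, while $S_B$ is
still nearly normal and is unlikely to fall in any given short interval. The
same holds with the groups exchanged.

\begin{remark}\label{rem:credit}
Comparing a nonlinear statistic with its linear part through a random interval
is the approach of \citet{chenshao}, who bound the probability of the interval
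by Stein's method. \citet{pinelis} applied it to remainders dominated by the
squared norm of a sum. Lemma~\ref{lem:split} is an elementary bound of their
type. Splitting the sample is an old device in Berry--Esseen theory for
$U$-statistics \citep{callaert}. The closest argument to ours is that of
\citet[Section~8]{jirak}, who treats weakly dependent sums by bounding a
remainder through its largest block and taking a union over blocks.
Deterministic linearization bounds for OLS appear in \citet{kuchibhotla}. Our
proof does not invoke the results of these papers.
\end{remark}

\section{Local power from the same argument}

Let $z_\alpha=\Phi^{-1}(1-\alpha)$ with $0<\alpha<1$, and consider the test that
rejects $\beta_j=0$ when $\widehat\beta_j/L_j>z_\alpha$. Following
\citet{zdwz}, take
\begin{equation}\label{eq:alt}
\beta_j=h\sigma\{e_j\mt\Sigma^{-1}e_j/(n-d)\}^{1/2},\qquad h>0,
\end{equation}
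and put $\delta=\|\eps\|^2/(n\sigma^2)$, with $\delta^{-1/2}=\infty$ if
$\eps=0$.

\begin{theorem}[local power]\label{thm:power}
Under Assumption~\ref{ass} and \eqref{eq:alt},
\[
\big|\pr(\widehat\beta_j/L_j>z_\alpha)-E\,\Phi(h\delta^{-1/2}-z_\alpha)\big|
\le C\{d+z_\alpha^2+\lambda_{\min}^{-1}(V)\}\,n^{-1/2},
\]
where $C$ depends only on $K$ and $\kappa$.
\end{theorem}

For a fixed level $\alpha$, this implies Theorem~3.1 of \citet{zdwz}, whose
bound is $(\log n)^{1/2}$ times that in \eqref{eq:old}. The proof is in
Section~\ref{sec:power}.

\section{What the regressors and errors must satisfy}

Independence within a row of $Z$ is a convenience. The proofs use only that the
rows are independent, with mean $0$, identity covariance and
$E(x\mt Z_i)^4\le K$ for all unit vectors $x$.

The bound \eqref{eq:general} allows any law of $\eps$, and its second term
cannot be dropped. In the example of Section~\ref{sec:example},
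$v=(1,0,\ldots,0)\mt$ gives $T_1=\pm1$ for every $n$.

The rate $n^{-1/2}$ in \eqref{eq:main} cannot be improved. In the same example,
let $n$ be even and let the errors also be independent uniform signs. Then
$V=I$ and $\pr(T_1=0)\ge\binom{n}{n/2}2^{-n}\ge(2n)^{-1/2}$. We do not claim
that the dependence on $d$ or $\lambda_{\min}(V)$ is optimal.

\appendix
\section*{Appendix}

Lemma~\ref{lem:split} handles a quadratic remainder, and Lemma~\ref{lem:v}
handles the errors.

\begin{lemma}\label{lem:split}
Let $(\xi_i,Y_i)\in\mathbb R\times\mathbb R^m$, $i=1,\ldots,n$, be independent
pairs with mean zero, where $\xi_i$ and $Y_i$ may depend on each other. Put
$S=\sum_i\xi_i$, $Y=\sum_iY_i$ and $\gamma=\sum_iE|\xi_i|^3$. Assume that
$\mathrm{var}(S)=1$ and that $\gamma$ and $E\|Y\|^2$ are finite. If a random
variable $W$ satisfies $|W-S|\le r+c\|Y\|^2$ on an event $\cE$, for constants
$r,c\ge0$, then
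\[
\sup_{t\in\mathbb R}|\pr(W\le t)-\Phi(t)|
\le23\gamma+3r+6c\,E\|Y\|^2+\pr(\cE^{\mathrm c}).
\]
\end{lemma}

\begin{lemma}\label{lem:v}
Under Assumption~\ref{ass}(iii),
$E\|v\|_3^3\le4K/n+2\kappa K^{1/2}\lambda_{\min}^{-1}(V)\,n^{-1/2}$.
\end{lemma}

\section{Proofs of Lemmas~\ref{lem:split} and~\ref{lem:v}}\label{sec:lemmas}

The one result that we quote is the classical Berry--Esseen inequality. For
finitely many independent mean-zero variables $\xi_i$ with total variance
$\tau^2>0$,
\begin{equation}\label{eq:BE}
\sup_{t\in\mathbb R}\Big|\pr\Big(\sum_i\xi_i\le t\Big)-\Phi(t/\tau)\Big|
\le\tau^{-3}\sum_iE|\xi_i|^3;
\end{equation}
see \citet{shevtsova} for a constant smaller than $1$.

We also need a fourth moment. If $\zeta$ has independent entries with mean $0$,
variance $1$ and fourth moment at most $K$, where $K\ge3$, then for fixed $x$,
\begin{equation}\label{eq:four}
E(x\mt\zeta)^4=\sum_kx_k^4E\zeta_k^4+3\sum_{k\ne l}x_k^2x_l^2\le K\|x\|^4.
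\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
If some $E\xi_i^2>1/3$, then $23\gamma>23\cdot3^{-3/2}>1$ and there is nothing
to prove. Otherwise, let $A$ be the shortest initial segment of
$\{1,\ldots,n\}$ with $\sum_{i\in A}E\xi_i^2\ge1/3$, and let $B$ be its
complement. The partial sums $S_A$ and $S_B$ both have variance at least $1/3$.
Applying \eqref{eq:BE} at the two ends of an interval gives, for $x\in\mathbb R$
and $\rho\ge0$,
\begin{equation}\label{eq:interval}
\pr(|S_B-x|\le\rho)\le(6/\pi)^{1/2}\rho+2\cdot3^{3/2}\gamma
\le\tfrac32\rho+11\gamma.
\end{equation}

On $\cE$, the events $\{W\le t\}$ and $\{S\le t\}$ can differ only if
\[
|S-t|\le r+c\|Y\|^2\le r+4c\max(\|Y_A\|^2,\|Y_B\|^2).
\]
Since $S_B$ is independent of $(S_A,Y_A)$, we can condition on this pair and use
\eqref{eq:interval} with $x=t-S_A$ to get
\[
\pr(|S-t|\le r+4c\|Y_A\|^2)\le\tfrac32r+6c\,E\|Y_A\|^2+11\gamma.
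\]
The same bound holds with $B$ in place of $A$. Adding the two, and using
$E\|Y_A\|^2+E\|Y_B\|^2=E\|Y\|^2$, we obtain
\[
|\pr(W\le t)-\pr(S\le t)|\le22\gamma+3r+6c\,E\|Y\|^2+\pr(\cE^{\mathrm c}).
\]
Finally, $|\pr(S\le t)-\Phi(t)|\le\gamma$ by \eqref{eq:BE}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:v}]
By scaling, take $\sigma=1$. Chebyshev's inequality gives
$\pr(\|w\|^2<n/2)\le4K/n$, and on this event we use $\|v\|_3^3\le1$. Off this
event, $\|\eps\|^2\ge n\lambda_{\min}(V)/2$, so the Cauchy--Schwarz inequality
gives
\[
\|v\|_3^3\le\Big(\sum_iv_i^4\Big)^{1/2}
\le\frac{2}{n\lambda_{\min}(V)}\Big(\sum_i\eps_i^4\Big)^{1/2}.
\]
By \eqref{eq:four}, $E\eps_i^4\le KV_{ii}^2\le K\kappa^2$. Hence the last square
root has mean at most $\kappa(Kn)^{1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Lemma~\ref{lem:v} turns \eqref{eq:general} into \eqref{eq:main}. By
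independence, it suffices to prove \eqref{eq:general} for a fixed $\eps$ and
then average. We may assume $\eps\ne0$ and $d\le n^{1/2}$, since otherwise the
bound exceeds $1$. Define $s=\|\Sigma^{-1/2}e_j\|$, the unit vector
$u=\Sigma^{-1/2}e_j/s$, and
\[
G=n^{-1}Z\mt Z,\qquad a=(G-I)u,\qquad b=n^{-1/2}Z\mt v.
\]
We will apply Lemma~\ref{lem:split} with
\[
S=n^{1/2}u\mt b,\qquad Y=(a,b),\qquad
\cE=\{\|G-I\|_{\mathrm F}\le1/2,\ \|b\|\le1/2\}.
\]
The summands of $S$ and $Y$ are $\xi_i=v_iu\mt Z_i$ and
$Y_i=\big(n^{-1}(Z_iZ_i\mt-I)u,\ n^{-1/2}v_iZ_i\big)$. These pairs are
independent with mean zero, and $\mathrm{var}(S)=\|v\|^2=1$.

\paragraph{Step 1. Rewrite $T_j$.}
On $\cE$, the eigenvalues of $G^{-1}$ lie in $[2/3,2]$, so
$b\mt G^{-1}b\le2\|b\|^2\le1/2$. Put
\[
N=u\mt G^{-1}b,\qquad D=\{(u\mt G^{-1}u)(1-b\mt G^{-1}b)\}^{1/2},
\]
and note that $D\ge3^{-1/2}>1/2$. Substituting $X=Z\Sigma^{1/2}$ gives
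$(n-d)\widehat\sigma^2=\|\eps\|^2(1-b\mt G^{-1}b)$ and
\begin{equation}\label{eq:T}
\widehat\beta_j-\beta_j=\frac{s\|\eps\|N}{n^{1/2}},\qquad
L_j=\frac{s\|\eps\|D}{\{n(n-d)\}^{1/2}},\qquad
T_j=(n-d)^{1/2}\,\frac ND.
\end{equation}

\paragraph{Step 2. Bound the remainder on $\cE$.}
The identity $G^{-1}u=u-G^{-1}a$ gives
\begin{equation}\label{eq:ND}
\begin{aligned}
|N-u\mt b|&\le2\|a\|\,\|b\|\le\|Y\|^2,\\
|D-1|\le|D^2-1|&\le|u\mt G^{-1}u-1|+b\mt G^{-1}b\le2\|a\|+2\|b\|^2\le3\|Y\|.
\end{aligned}
\end{equation}
Therefore $|N/D-u\mt b|\le2(|N-u\mt b|+\|b\|\,|D-1|)\le8\|Y\|^2$. Since
$n^{1/2}-(n-d)^{1/2}\le dn^{-1/2}$ and $|u\mt b|\le1$, it follows that
\[
|T_j-S|\le dn^{-1/2}+8n^{1/2}\|Y\|^2.
\]

\paragraph{Step 3. Compute moments and conclude.}
For unit vectors $x$ and $x'$, independence of the rows, the Cauchy--Schwarz
inequality and \eqref{eq:four} give
\[
E\{x\mt(G-I)x'\}^2\le n^{-2}\sum_iE\{(Z_i\mt x)^2(Z_i\mt x')^2\}\le K/n.
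\]
Summing over coordinates yields $E\|a\|^2\le Kd/n$ and
$E\|G-I\|_{\mathrm F}^2\le Kd^2/n$. Also $E\|b\|^2=d/n$. Hence, using Markov's
inequality for $\cE^{\mathrm c}$ and \eqref{eq:four} for $\gamma$,
\[
E\|Y\|^2\le\frac{2Kd}{n},\qquad
\pr(\cE^{\mathrm c})\le\frac{4Kd^2+4d}{n}\le\frac{8Kd}{n^{1/2}},\qquad
\gamma\le K\|v\|_3^3.
\]
Lemma~\ref{lem:split} with $W=T_j$, $r=dn^{-1/2}$ and $c=8n^{1/2}$ now gives
\[
\sup_{t\in\mathbb R}|\pr(T_j\le t)-\Phi(t)|
\le23K\|v\|_3^3+(3+96K+8K)\,dn^{-1/2},
\]
which implies \eqref{eq:general} because $K\ge3$. \qed

\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}

Fix $\eps$ and put $\theta=h\delta^{-1/2}$. By Lemma~\ref{lem:v}, it suffices to
show that
\begin{equation}\label{eq:cond}
|\pr(\widehat\beta_j/L_j>z_\alpha)-\Phi(\theta-z_\alpha)|
\le105K(dn^{-1/2}+\|v\|_3^3)+3z_\alpha^2n^{-1/2}
\end{equation}
and then average over $\eps$. As in Section~\ref{sec:proof}, assume $\eps\ne0$
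and $d\le n^{1/2}$. On $\cE$, \eqref{eq:alt} and \eqref{eq:T} give
$\widehat\beta_j/L_j=\{(n-d)^{1/2}N+\theta\}/D$. Define
$W=(n-d)^{1/2}N+z_\alpha(1-D)$ on $\cE$, and $W=\widehat\beta_j/L_j-\theta$
elsewhere. The test rejects exactly when $W>z_\alpha-\theta$. On $\cE$,
\eqref{eq:ND} and the arithmetic--geometric mean inequality give
\[
|W-S|\le dn^{-1/2}+n^{1/2}\|Y\|^2+3|z_\alpha|\,\|Y\|
\le(d+z_\alpha^2)n^{-1/2}+8n^{1/2}\|Y\|^2.
\]
Step~3 therefore applies with $r$ increased by $z_\alpha^2n^{-1/2}$, and this
proves \eqref{eq:cond}. \qed

\end{document}
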